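\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Space forms with flat normal bundle]{Space forms with flat normal bundle:\\
curved flats, monodromy and fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
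\newtheorem*{fact}{Fact}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{Manifesto}

A closed flat $n$-manifold cannot be isometrically immersed in a
sphere of dimension less than $2n-1$.  Products of circles show that
$2n-1$ is attained.  This paper proves that only tori attain it.  The
obstruction has nothing to do with codimension: it applies to every
immersion with flat normal bundle, and it determines, up to the choice
of a flat metric on a torus, which closed space forms and, more
generally, which closed locally symmetric spaces admit such an
immersion in Euclidean space.

The method is borrowed from Burstall's account of isothermic surfaces
\cite{Bur06}.  There, conformal geometry is made linear by the
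light-cone, and a surface is replaced by a family of flat connections
which depends analytically on a spectral parameter.  That family is
used in \cite{Bur06} to manufacture new surfaces.  I shall use its
monodromy to show that certain submanifolds do not exist.

\subsection*{Background}

\subsubsection*{Space forms in space forms}

Let $M$ be an $n$-manifold of constant curvature $c$, isometrically
immersed in the simply connected space form $Q^N_{\tc}$ of curvature
$\tc>c$.  Cartan \cite{Car19} showed that $N\geq2n-1$ and that the
normal bundle is flat when $N=2n-1$.  Moore \cite{Moo72} revived the
global study of this critical case.  When $M$ is closed, only $c=0$
can occur (we recall the reason in Section~\ref{sec:hyp}), so what
remains is:

\begin{prob}
Which closed flat $n$-manifolds can be isometrically immersed in a
round $S^{2n-1}$?  More generally, which closed space forms can be
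isometrically immersed in some $\R^N$ with flat normal bundle?
\end{prob}

For $n=2$, the first question is well understood.  Yau \cite{Yau75}
asked for the flat tori in $S^3$, Pinkall \cite{Pin85} found them in
every conformal class, and Kitagawa \cite{Kit88} described them all and
showed that there is no flat Klein bottle in $S^3$.  Very recently, the
rigidity of the Clifford tori has been settled as well \cite{Cli26}.
This theory rests on writing a flat surface as a product of two curves
in the group $S^3$, and so is confined to dimension two.  I know of no
earlier answer for $n\geq3$, where there are already nine closed flat
$3$-manifolds besides the torus, up to diffeomorphism.

As for the second question, Nikolayevsky \cite{Nik98} proved that a
complete hyperbolic manifold with flat normal bundle must be simply
connected; see also \cite{Bol07,DOV21}.  In positive curvature, Moore
\cite{Moo77} proved that a closed space form in $\R^{2n-1}$ is simply
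connected.  He makes no assumption on the normal bundle, but the bound
on codimension is essential to his argument.  The flat and spherical
cases in arbitrary codimension appear to have been open.

\subsubsection*{The spectral parameter}

Ferus and Pedit \cite{FerPed96,FerPed96A} introduced curved flats and
showed that immersions of space forms with flat normal bundle come in
analytic families.  Hertrich-Jeromin \cite{Her96} and Donaldson--Terng
\cite{DonTer} did the same for conformally flat submanifolds by lifting
them to the light-cone.  Brander \cite{Bra07} used such families to
transfer global immersion problems from one space form to another.
The family of Section~\ref{sec:circle} is a version of these, set up so
that it is defined on $M$ itself and needs no non-degeneracy
hypothesis.  What I believe to be new is the information drawn from its
monodromy.

\subsection*{Overview}

Throughout, manifolds are connected, maps are smooth, and a
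\emph{space form} is a complete manifold of constant curvature and
dimension $n\geq2$.  Here is the answer to the Problem.

\begin{thmA}
A closed space form that is isometrically immersed in $\R^N$ with flat
normal bundle is a round sphere or a flat torus.
\end{thmA}

\begin{thmB}
Let $M$ be a closed $n$-dimensional space form of curvature $c$ that is
isometrically immersed in $Q^{2n-1}_{\tc}$ with $\tc>c$.  Then $c=0$
and $M$ is a torus.
\end{thmB}

Spheres and tori do occur, so these statements decide the Problem up to
diffeomorphism.  They do not say which flat \emph{metrics} on the torus
occur: see Section~\ref{sec:coda}.  The next two theorems extend
Theorem~A in different directions.

\begin{thmC}
A closed locally symmetric space that is isometrically immersed in
$\R^N$ with flat normal bundle is isometric to a product of round
spheres and a flat torus (either may be absent).
\end{thmC}

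Recall that a group is \emph{residually torsion-free nilpotent} if each
element other than the identity has non-trivial image in some
torsion-free nilpotent quotient.

\begin{thmD}
Let $M$ be a conformally flat manifold of dimension $n\geq3$ that is
conformally immersed in $\R^N$ with flat normal bundle.
\begin{enumerate}
\item If the universal cover of $M$ is conformal to an open subset of
$S^n$, then $\pi_1(M)$ is residually torsion-free nilpotent.
\item If $M$ is closed and $b_1(M)=0$, then $M$ is conformal to $S^n$.
\item If $M$ is closed and $b_1(M)=1$, then $M$ is conformal to
$(\R^n\setminus\{0\})/\langle rA\rangle$ for some $r>1$ and
$A\in\mathrm{O}(n)$.
\end{enumerate}
\end{thmD}

This may be compared with Moore's restrictions on closed conformally
flat submanifolds of low codimension \cite{Moo77A} and with the local
theory of Dajczer--Onti--Vlachos \cite{DOV20}.

All four theorems come from one observation.  The universal cover of
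$M$ has two isometric immersions: the given one, which closes up on
$M$, and the developing map into the light-cone, which has monodromy.
When the normal bundle is flat, we can rotate one second fundamental
form into the other through solutions of the Gauss--Codazzi--Ricci
equations.  This joins the monodromy of the developing map to the
trivial representation by an analytic curve of representations.
Matrices close to the identity have unique roots close to the identity,
and analyticity carries this property to the far end of the curve.

\subsection*{Road Map}

Section~\ref{sec:cone} expresses the developing map as a flat
connection.  Section~\ref{sec:circle} builds the family of connections
and Section~\ref{sec:mono} studies its monodromy.  The four theorems
are deduced in Section~\ref{sec:appl}.  Section~\ref{sec:coda} shows
that the hypotheses are needed and lists what remains open.

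\section{Conformally flat manifolds and the light-cone}
\label{sec:cone}

\subsection{Second fundamental forms as connections}

Let $M$ be a Riemannian manifold with Levi-Civita connection $\nabla$
and curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.  Let $E\to M$
be a vector bundle with a non-degenerate inner product and a metric
connection of curvature $R^E$.  All inner products are written
$(\,,\,)$.

A symmetric bilinear form $\alpha:TM\times TM\to E$ has shape operators
$A_\xi$, defined by $(A_\xi X,Y)=(\alpha(X,Y),\xi)$.  We package these
as a $1$-form $\A$ with values in the skew endomorphisms of
$TM\oplus E$:
\begin{equation}
\label{eq:A}
\A_X(Y+\xi)=\alpha(X,Y)-A_\xi X.
\end{equation}
For endomorphism-valued $1$-forms, write
$(\A\wedge\B)_{X,Y}=\A_X\B_Y-\A_Y\B_X$.  If $D$ is the direct sum
connection on $TM\oplus E$, the curvature of $D+\A$ is
$R^D+\d^D\A+\A\wedge\A$.  The middle term exchanges the two summands
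and the others preserve them.  Thus $D+\A$ is flat precisely when
\begin{equation}
\label{eq:GCR}
\d^D\A=0,\qquad R^D+\A\wedge\A=0.
\end{equation}
The first of these is the Codazzi equation, and the second consists of
the Gauss and Ricci equations:
\begin{align}
R(X,Y)Z&=A_{\alpha(Y,Z)}X-A_{\alpha(X,Z)}Y,\label{eq:gauss}\\
(R^E(X,Y)\xi,\zeta)&=([A_\xi,A_\zeta]X,Y).\label{eq:ricci}
\end{align}

Now let $f:M\to\R^N$ be an isometric immersion with normal bundle $N_f$
and second fundamental form $\alpha$.  Then $TM\oplus N_f=M\times\R^N$
and $D+\A$ is the trivial connection.  By \eqref{eq:ricci}, $N_f$ is
flat if and only if the shape operators commute.  Equivalently, each
tangent space has an orthonormal basis $e_1,\dots,e_n$ with
\begin{equation}
\label{eq:principal}
\alpha(e_i,e_i)=\eta_i,\qquad\alpha(e_i,e_j)=0\quad\text{for $i\neq j$.}
\end{equation}
In that case \eqref{eq:gauss} gives, for $i\neq j$,
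\begin{equation}
\label{eq:pure}
R(e_i,e_j)=(\eta_i,\eta_j)J_{ij},\qquad
\text{where }J_{ij}Z=(e_j,Z)e_i-(e_i,Z)e_j.
\end{equation}
In particular, the Ricci tensor is diagonal in this basis.

Note that an immersion into a round sphere has flat normal bundle there
if and only if it does so in the surrounding Euclidean space, since the
additional shape operator is a multiple of the identity.

\subsection{The M\"obius holonomy}

It is convenient to treat two kinds of manifold together.

\begin{defn}
A Riemannian $n$-manifold is \emph{admissible} if either $n\geq3$ and
it is conformally flat, or $n=2$ and it has constant curvature.
\end{defn}

For $n\geq3$, let
\[
S=\frac{1}{n-2}\Bigl(\Ric-\frac{\mathrm{scal}}{2(n-1)}\,I\Bigr)
\]
be the Schouten tensor, viewed as an endomorphism of $TM$.  When the
curvature is a constant $c$, this gives $S=\half cI$, and we adopt that
as the definition for $n=2$.  On an admissible manifold we have
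\begin{gather}
R(X,Y)Z=(Y,Z)SX+(SY,Z)X-(X,Z)SY-(SX,Z)Y,\label{eq:weyl}\\
(\nabla_XS)Y=(\nabla_YS)X.\label{eq:cotton}
\end{gather}
For $n\geq3$, this is the Weyl--Schouten theorem, and for $n=2$ it is
immediate.

Let $\R^{1,1}$ have a basis of null vectors $v_0,v_\infty$ with
$(v_0,v_\infty)=-\half$.  We use the same symbol for the trivial bundle
over $M$ with its trivial connection.  Define
$\beta:TM\times TM\to\R^{1,1}$ by
\[
\beta(X,Y)=2(X,Y)v_\infty-(SX,Y)v_0.
\]
Its shape operators are
\begin{equation}
\label{eq:B}
B_{v_0}=-I,\qquad B_{v_\infty}=\half S.
\end{equation}
These commute, which is the Ricci equation for $\beta$.  The Codazzi
equation is \eqref{eq:cotton}.  Since
$B_{\beta(Y,Z)}X=(Y,Z)SX+(SY,Z)X$, the Gauss equation is
\eqref{eq:weyl}.  So, with $\B$ built from $\beta$ as in \eqref{eq:A},
the connection $D+\B$ on $TM\oplus\R^{1,1}$ is flat.

Fix $o\in M$, set $\Gamma=\pi_1(M,o)$ and let $\tM$ be the universal
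cover.  Parallel transport identifies the pull-back of
$TM\oplus\R^{1,1}$ to $\tM$ with $\tM\times\R^{n+1,1}$.  The section
$v_0$ becomes a map $\delta$ from $\tM$ to the light-cone
$\L\subset\R^{n+1,1}$, and
\begin{equation}
\label{eq:equivariant}
\delta\circ\gamma=h(\gamma)\delta\qquad(\gamma\in\Gamma),
\end{equation}
where $h:\Gamma\to\mathrm{O}(n+1,1)$ is the monodromy of $D+\B$.  We
call $h$ the \emph{M\"obius holonomy} of $M$.

Because $(D+\B)_Xv_0=X$, the map $\delta$ is an isometric immersion, a
fact that goes back to Brinkmann \cite{Bri23}.  Its projection
$\langle\delta\rangle:\tM\to\mathbb{P}(\L)=S^n$ is therefore a
conformal local diffeomorphism: the developing map.

\begin{lem}
\label{th:faithful}
Suppose that $M$ is a space form, or that $n\geq3$ and $\tM$ is
conformal to an open subset of $S^n$.  Then $h$ is injective.
\end{lem}
\begin{proof}
By \eqref{eq:equivariant}, it suffices to show that $\delta$ is
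injective.

Let $M$ be a space form of curvature $c$ and put
$q=2v_\infty+\half cv_0$.  Then $B_q=0$, so $q$ is parallel and becomes
a constant vector, with $(q,q)=-c$ and $(\delta,q)=-1$.  The conic
section $\{v\in\L:(v,q)=-1\}$ is a sphere, a paraboloid or a
two-sheeted hyperboloid, and its components are simply connected
Riemannian $n$-manifolds.  The map $\delta$ is a local isometry from
the complete manifold $\tM$ to one of these components.  It is
therefore a covering, and so is injective.

In the second case, let $\iota:\tM\to S^n$ be a conformal embedding.
By Liouville's theorem, $\langle\delta\rangle$ is locally the
composition of $\iota$ with a M\"obius transformation.  That
transformation is locally constant and so constant.  Hence
$\langle\delta\rangle$ is injective, and so is $\delta$.
\end{proof}

\section{A circle of flat connections}
\label{sec:circle}

Let $M$ be admissible and let $f:M\to\R^N$ be an isometric immersion
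with flat normal bundle.  We place both of the preceding constructions
on the one bundle
\[
V=TM\oplus N_f\oplus\R^{1,1}
\]
over $M$, with direct sum connection $D$.  To do so, extend $\A$ by
zero on $\R^{1,1}$ and $\B$ by zero on $N_f$.  The connection $D+\A$ is
then the trivial one on $\R^N\oplus\R^{1,1}$.  The connection $D+\B$ is
the sum of the flat connection of Section~\ref{sec:cone} and the normal
connection, so it too is flat.  Thus both $\A$ and $\B$ satisfy
\eqref{eq:GCR} on $V$.

\begin{prop}
\label{th:circle}
For every $t\in\R$, the connection
\[
\nabla^t=D+(\cos t)\A+(\sin t)\B
\]
on $V$ is flat.
\end{prop}
\begin{proof}
Write $a=\cos t$ and $b=\sin t$.  Using \eqref{eq:GCR} for $\A$ and for
$\B$, we find that the curvature of $\nabla^t$ is
\[
(1-a^2-b^2)R^D+ab\,(\A\wedge\B+\B\wedge\A).
\]
The first term vanishes, so it remains to consider the second.

On $TM$ it vanishes because $\A$ kills the values of $\beta$ and $\B$
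kills the values of $\alpha$.  On $\xi\in N_f$ and $\zeta\in\R^{1,1}$,
the form $(\A\wedge\B+\B\wedge\A)_{X,Y}$ takes the values
\[
\beta(Y,A_\xi X)-\beta(X,A_\xi Y)\qquad\text{and}\qquad
\alpha(Y,B_\zeta X)-\alpha(X,B_\zeta Y).
\]
Both vanish as soon as every $A_\xi$ commutes with every $B_\zeta$,
that is, by \eqref{eq:B}, with $S$.  For $n=2$, $S$ is a multiple of
the identity.  For $n\geq3$, it is a linear combination of $\Ric$ and
the identity, so it is diagonal in the basis \eqref{eq:principal},
along with every $A_\xi$.
\end{proof}

Let $\rho_t:\Gamma\to\GL(V_o)$ be the monodromy of $\nabla^t$.  For
fixed $\gamma$, the matrix $\rho_t(\gamma)$ is found by solving a
linear differential equation along a loop.  The coefficients of that
equation are entire functions of $t$, so $\rho_t(\gamma)$ is real
analytic in $t$.  We have already identified $\nabla^0$ and
$\nabla^{\pi/2}$, and so we have proved:

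\begin{thm}
\label{th:family}
Let $M$ be admissible and isometrically immersed in $\R^N$ with flat
normal bundle.  Then there is a real analytic family of representations
$\rho_t$, $t\in\R$, of $\Gamma$ such that
\[
\rho_0=1,\qquad\rho_{\pi/2}=h\oplus\nu,
\]
where $h$ is the M\"obius holonomy and $\nu$ is the monodromy of the
normal bundle.
\end{thm}

\begin{rem}
When $M$ is flat, $D$ is flat and the Gauss map of $f$ is a curved flat
in a Grassmannian.  Its spectral deformation, in the sense of
\cite{FerPed96} and \cite[Section~3]{Bur06}, is the pencil
$D+\lambda\A$.  On $TM\oplus N_f$, this pencil is $\nabla^t$ with
$\lambda=\cos t$ and with the terms involving $\B$ discarded.  Those
terms keep track of the translational part of the holonomy.  When $M$
is not flat, they also supply the curvature that is lost by scaling
$\A$.
\end{rem}

\section{Monodromy near the trivial representation}
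\label{sec:mono}

We now forget the geometry for a moment.  The filtration in the next
proof is the one used by Magnus \cite{Mag35} to study free groups.

\begin{lem}
\label{th:algebra}
Let $\rho_t:\Gamma\to\GL(W)$, $t\in\R$, be representations of a group
on a finite-dimensional real vector space.  Suppose that $\rho_0$ is
trivial and that each $\rho_t(\gamma)$ is real analytic in $t$.  Put
$K=\bigcap_t\ker\rho_t$.
\begin{enumerate}
\item If $\gamma^k=\sigma^k$ for some $k\geq1$, then $\gamma K=\sigma K$.
\item $\Gamma/K$ is residually torsion-free nilpotent.
\item If $\Gamma$ is finitely generated and $b_1(\Gamma)\leq1$, then
$\Gamma/K$ is free abelian of rank at most $b_1(\Gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For small $t$, write $\rho_t(\gamma)=\exp\xi_t$ and
$\rho_t(\sigma)=\exp\zeta_t$, where $\xi_t,\zeta_t\to0$ as $t\to0$.
Then $\exp k\xi_t=\exp k\zeta_t$.  Since $\exp$ is injective near zero,
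$\xi_t=\zeta_t$ for all sufficiently small $t$.  So $\rho_t(\gamma)$
and $\rho_t(\sigma)$ agree on an interval and, being analytic, agree
for all $t$.

(2) For $m\geq1$, set
\[
\Gamma_m=\{\gamma\in\Gamma:\rho_t(\gamma)=1+O(t^m)\text{ as }t\to0\}.
\]
These are normal subgroups, $\Gamma_1=\Gamma$ and, by analyticity,
$\bigcap_m\Gamma_m=K$.  The coefficient of $t^m$ in $\rho_t(\gamma)$
defines a homomorphism from $\Gamma_m$ to the additive group of
$\End(W)$, with kernel $\Gamma_{m+1}$.  This homomorphism is unchanged
by conjugation in $\Gamma$, because $\rho_0$ is trivial.  Thus
$\Gamma_m/\Gamma_{m+1}$ is torsion-free and central in
$\Gamma/\Gamma_{m+1}$.  It follows that every $\Gamma/\Gamma_m$ is
torsion-free nilpotent.

(3) We show by induction that every $\Gamma/\Gamma_m$ is cyclic.  This
is clear for $m=1$.  If it holds for $m$, then $\Gamma/\Gamma_{m+1}$ is
a central extension of a cyclic group and so is abelian.  It is also
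finitely generated and torsion-free, so it is free abelian of rank at
most $b_1(\Gamma)\leq1$.  This completes the induction.  Now $\Gamma/K$
embeds in $\prod_m\Gamma/\Gamma_m$, so it is a finitely generated
torsion-free abelian quotient of $\Gamma$, and the claim follows.
\end{proof}

For the family of Theorem~\ref{th:family}, we have
$K\subset\ker\rho_{\pi/2}\subset\ker h$.  Hence:

\begin{thm}
\label{th:main}
Let $M$ be admissible and isometrically immersed in $\R^N$ with flat
normal bundle.
\begin{enumerate}
\item If $h$ is injective, then $\Gamma$ is residually torsion-free
nilpotent and has unique roots: $\gamma^k=\sigma^k$ with $k\geq1$
implies $\gamma=\sigma$.
\item If $M$ is closed, then $h(\Gamma)$ is trivial when $b_1(M)=0$ and
cyclic when $b_1(M)=1$.
\end{enumerate}
\end{thm}

\section{Applications}
\label{sec:appl}

\subsection{Spherical and flat space forms}

\begin{thm}
\label{th:spaceforms}
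Let $M$ be a space form of curvature $c\geq0$, isometrically immersed
in $\R^N$ with flat normal bundle.  If $c>0$, then $M$ is a round
sphere.  If $c=0$, then $\pi_1(M)$ is abelian and, if $M$ is also
closed, $M$ is a flat torus.
\end{thm}
\begin{proof}
By Lemma~\ref{th:faithful} and Theorem~\ref{th:main}, $\Gamma$ has
unique roots.  When $c>0$, $\Gamma$ is finite, so each element is a
root of the identity and $\Gamma$ is trivial.

Let $c=0$.  By Bieberbach's theorems \cite[Chapter~3]{Wol11}, $\Gamma$
has a normal abelian subgroup of some finite index $k$.  Take
$\gamma,\sigma\in\Gamma$.  Then $\gamma^k$ and $\sigma^k$ commute, so
\[
(\sigma^k\gamma\sigma^{-k})^k=\gamma^k.
\]
Uniqueness of roots shows that $\gamma$ commutes with $\sigma^k$.  This
says that $(\gamma\sigma\gamma^{-1})^k=\sigma^k$, and a second
application shows that $\gamma$ commutes with $\sigma$.

If $M$ is closed, the translations in $\Gamma$ span $\R^n$, again by
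Bieberbach.  A Euclidean motion that commutes with all of them has
trivial linear part.  So $\Gamma$ is a lattice of translations.
\end{proof}

\subsection{Negative extrinsic curvature}
\label{sec:hyp}

The following lemma is known \cite{Car19,Moo72,Bol07}.  The proof is
short, so we include it.

\begin{lem}
\label{th:cartan}
Let $M$ be a closed space form of curvature $c$, isometrically immersed
with flat normal bundle in $Q^N_{\tc}$, where $\tc>c$.  Then $c=0$.
\end{lem}
\begin{proof}
Put $\kappa=\sqrt{\tc-c}$ and choose $e_i,\eta_i$ as in
\eqref{eq:principal}.  The Gauss equation gives
$(\eta_i,\eta_j)=-\kappa^2$ for $i\neq j$.  The vectors
$\xi_i=(\eta_i,\kappa)\in N_f\oplus\R$ are therefore non-zero and
mutually orthogonal.  In particular, the $\eta_i$ are distinct, so the
$e_i$ may locally be chosen smooth.

Let $\omega_i$ be the dual coframe, and set $\theta_i=|\xi_i|\omega_i$
and $s_i=e_i\otimes\xi_i/|\xi_i|$.  The Codazzi equation says that the
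$1$-form $\sum_j\theta_js_j$, with values in $TM\otimes(N_f\oplus\R)$,
is closed for the induced connection $D$.  Each $s_j$ is a tensor
product of members of two orthonormal families, so $(s_i,s_j)=\delta_{ij}$
and $(Ds_j,s_i)=0$ for all $i,j$.  Taking the inner product of
$\d^D\sum_j\theta_js_j=0$ with $s_i$ gives $\d\theta_i=0$.

Thus $G=\sum_i\theta_i^2$ is flat.  It is a globally defined metric on
$M$, because
\[
G(X,Y)=\kappa^2(X,Y)+\sum_i(\alpha(X,e_i),\alpha(Y,e_i)).
\]
Since $M$ is closed, $(\tM,G)$ is Euclidean space and is bi-Lipschitz
to $\tM$ with its given metric.  The latter is therefore non-compact,
with polynomial volume growth, and so $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Lemma~\ref{th:cartan}, with $\tc=0$, excludes negative curvature.  Now
apply Theorem~\ref{th:spaceforms}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Cartan's theorem \cite{Car19,Moo72} says that an isometric immersion of
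an $n$-manifold of constant curvature $c$ into $Q^{2n-1}_{\tc}$, with
$\tc>c$, has flat normal bundle.  Lemma~\ref{th:cartan} then gives
$c=0$, so that $Q^{2n-1}_{\tc}$ is a round sphere in $\R^{2n}$.  The
normal bundle in $\R^{2n}$ is flat too, and Theorem~\ref{th:spaceforms}
applies.
\end{proof}

Flatness of the normal bundle is automatic in another familiar
situation.  For a Lagrangian submanifold of $\C^n$, multiplication by
$\sqrt{-1}$ is a parallel isomorphism between the tangent and normal
bundles.  Hence:

\begin{cor}
A closed Lagrangian submanifold of $\C^n$, possibly immersed, whose
induced metric is flat is a torus.
\end{cor}

\subsection{Locally symmetric spaces}

The plan here is to split the immersion and apply Theorem~A to each
factor.  Splitting a curvature tensor of the form \eqref{eq:pure} is a
known device \cite{DMN87}, and the splitting of the immersion is a
lemma of Moore \cite{Moo71}.  We give the details of both.

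\begin{proof}[Proof of Theorem C]
Let $f:M\to\R^N$ be the immersion, and write $f$ also for its lift to
the symmetric space $\tM$.

\emph{The factors are space forms.}  At any point, the holonomy algebra
of $\tM$ is spanned by the curvature operators.  By \eqref{eq:pure}, it
is therefore spanned by those $J_{ij}$ for which $(\eta_i,\eta_j)\neq0$.
For distinct $i,j,k$ we have $[J_{ij},J_{jk}]=\pm J_{ik}$, so the
relation
\[
i\sim j\quad\Longleftrightarrow\quad i=j\text{ or }(\eta_i,\eta_j)\neq0
\]
is an equivalence relation.  Let $U_1,\dots,U_r$ be the spans of the
$e_i$ in the classes with more than one element, and let $U_0$ be the
span of the remaining $e_i$.  The holonomy algebra is
$\bigoplus_{a\geq1}\mathfrak{so}(U_a)$.  So the $U_a$ are the tangent
spaces to the factors of the de~Rham decomposition
\[
\tM=M_0\times M_1\times\dots\times M_r,
\]
with $M_0$ Euclidean.  For $a\geq1$, the holonomy group of $M_a$
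preserves the curvature tensor and is transitive on $2$-planes.  Thus
$M_a$ has constant non-zero curvature.

\emph{The immersion splits.}  By \eqref{eq:principal},
$\alpha(U_a,U_b)=0$ at every point whenever $a\neq b$.  The mixed
second derivatives of $f$ along different factors therefore vanish.
After a translation,
\[
f(x_0,\dots,x_r)=f_0(x_0)+\dots+f_r(x_r),
\]
where each $f_a$ vanishes at a base-point.  Let $W_a$ be the linear
span of the image of $f_a$.  Since $f$ is isometric and the $x_a$ vary
independently, the $W_a$ are mutually orthogonal.  Each
$f_a:M_a\to W_a$ is an isometric immersion with commuting shape
operators.

\emph{The group splits.}  An element $\gamma\in\Gamma$ permutes the
de~Rham factors and satisfies $\d f\circ\d\gamma=\d f$.  Since $\d f$
is injective and maps $U_a$ into $W_a$, $\gamma$ preserves each factor.
So $\gamma=(\gamma_0,\dots,\gamma_r)$ and, projecting to $W_a$, we get
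$f_a\circ\gamma_a=f_a$.

Let $\Gamma^a$ be the group of all such $\gamma_a$.  Take a ball
$U\subset M_a$ on which $f_a$ is injective, and suppose that $y$ and
$\gamma_ay$ both lie in $U$.  Then $\gamma_ay=y$.  Moreover,
$\d f_a\circ\d\gamma_a=\d f_a$ shows that $\d\gamma_a$ is the identity
at $y$, whence $\gamma_a=1$.  Thus $\Gamma^a$ acts freely and properly
discontinuously.  The quotient $M_a/\Gamma^a$ is an image of $M$, so it
is closed, and $f_a$ immerses it isometrically with flat normal bundle.

For $a\geq1$, Theorem~A shows that $M_a$ is a round sphere and that
$\Gamma^a$ is trivial.  It also shows that $\Gamma^0$ is a lattice of
translations when $\dim M_0\geq2$, and this is evident when
$\dim M_0\leq1$.  Hence
$M=(M_0/\Gamma^0)\times M_1\times\dots\times M_r$ has the stated form.
\end{proof}

\subsection{Conformal immersions}

For the last part of Theorem~D, we need one more result from the
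literature.

\begin{fact}[Goldman \cite{Gol83}]
A closed conformally flat manifold of dimension $n\geq3$ with nilpotent
holonomy group is conformally covered by $S^n$, by a flat torus, or by a
Hopf manifold (a closed quotient of $\R^n\setminus\{0\}$ by
similarities).
\end{fact}

\begin{proof}[Proof of Theorem D]
Give $M$ the metric induced by the immersion.  This lies in the given
conformal class, so $M$ is admissible and Theorem~\ref{th:main}
applies.  Part (1) follows at once from that theorem and
Lemma~\ref{th:faithful}.

In case (2), $h$ is trivial.  By \eqref{eq:equivariant}, the developing
map descends to a conformal local diffeomorphism $M\to S^n$.  Since $M$
is closed, this is a covering and so a diffeomorphism.

In case (3), $h(\Gamma)$ is cyclic.  By Goldman's theorem, $\tM$ is
conformal to $S^n$, $\R^n$ or $\R^n\setminus\{0\}$.
Lemma~\ref{th:faithful} now shows that $h$ is injective, so $\Gamma$ is
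cyclic, and it is infinite because $b_1(M)=1$.  This rules out the
sphere and the torus as covers.

A generator of $\Gamma$ is thus a M\"obius transformation that
preserves $\{0,\infty\}$.  It cannot preserve any sphere centred at
$0$, since $\Gamma$ is infinite and acts properly discontinuously.  A
M\"obius transformation that exchanges $0$ and $\infty$ does preserve
such a sphere.  So the generator is $rA$ with $A\in\mathrm{O}(n)$,
$r>0$ and $r\neq1$.  Replacing it by its inverse if necessary, we have
$r>1$.
\end{proof}

In particular, let $n\geq3$ and let $M$ be one of the following: a
non-trivial quotient of $S^n$, a closed flat manifold other than a
torus, or a closed hyperbolic manifold with $b_1\leq1$.  Then $M$ has
no \emph{conformal} immersion with flat normal bundle in any Euclidean
space.  For the first two kinds, repeat the proof of
Theorem~\ref{th:spaceforms}, which used only uniqueness of roots.  For
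the third, apply parts (2) and (3) of Theorem~D.

\section{Coda}
\label{sec:coda}

\subsection{Sharpness}

Products of round spheres and circles have flat normal bundle, so every
diffeomorphism type allowed by Theorems~A, B and~C occurs.  The
hypothesis on the normal bundle cannot be dropped, by Nash's embedding
theorem.  Already in $\R^4$ there is a flat Klein bottle, due to
Tompkins \cite{Tom41}.  A variant of his example shows that the
dimension in Theorem~B is optimal.

\begin{eg}
Define $\phi:\R^2\to S^4\subset\C^2\oplus\R$ by
\[
\phi(u,v)=\tfrac13\Bigl(2e^{iu/2}\sin v,\;e^{iu}\cos v,\;
\sqrt{9-4\sin^2v-\cos^2v}\,\Bigr).
\]
The induced metric has the form $\tfrac19\d u^2+w(v)^2\d v^2$ with
$w>0$, and so is flat.  Moreover, $\phi$ is invariant under
$(u,v)\mapsto(u,v+2\pi)$ and $(u,v)\mapsto(u+2\pi,-v)$.  It therefore
immerses a flat Klein bottle in $S^4$.  Taking the product with $n-2$
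circles gives a closed flat $n$-manifold, not a torus, in a round
$S^{2n}$.
\end{eg}

\subsection{Open problems}

Several neighbouring questions are not answered here.
\begin{enumerate}
\item Which flat tori, up to scale, can be immersed in $S^{2n-1}$?  For
$n=2$, all of them can \cite{Pin85}.  In general, a lattice with
rational Gram matrix is contained in a rectangular one, by the
Gram--Schmidt process.  The corresponding torus thus covers a product
of circles, and so a dense set of shapes occurs.  I do not know whether
every shape occurs when $n\geq3$.
\item A complete flat manifold with flat normal bundle has abelian
fundamental group, by Theorem~\ref{th:spaceforms}.  Must that group act
by translations?  Our argument does not exclude a cyclic group
generated by a screw motion.
\item Can any closed hyperbolic manifold of dimension at least three be
conformally immersed with flat normal bundle?  Theorem~D requires its
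fundamental group to be residually torsion-free nilpotent.
\item Monodromy says nothing about simply connected manifolds.  In
particular, it leaves untouched the question of whether hyperbolic
$n$-space can be isometrically immersed in $\R^{2n-1}$ or, with flat
normal bundle, in any $\R^N$ \cite{DOV21}.
\end{enumerate}

\end{document}
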